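\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\cconv}{\overline{\mathrm{conv}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\supp}{\mathrm{supp}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ep}{\epsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Optimal Averaging of Unitary Orbits in C$^*$-Algebras}
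\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well the closed convex hull of the unitary orbit of a positive contraction is approximated by convex combinations of $N$ unitary conjugates. In a unital C$^*$-algebra with the Global Glimm Property, simple or not, there are only two possibilities. If the algebra has strict comparison by traces, the worst-case error is exactly $1/N$ for every $N$. Otherwise it is exactly $1$ for every $N$. In particular, a unital simple C$^*$-algebra has uniform majorization if and only if it has strict comparison by traces. A subhomogeneous example shows that strict comparison alone does not imply the bound $1/N$.
\end{abstract}

\maketitle

\section{Introduction}

A self-adjoint matrix $S$ is majorized by a self-adjoint matrix $T$ exactly when $S$ lies in the convex hull of the unitary orbit $\U(T)$ (see \cite{A}). Versions of this fact for von Neumann algebras, with the norm closure $\cconv(\U(T))$, can be found in \cite{HN}. Skoufranis \cite[Theorem 4.1]{S} proved that majorization still describes $\cconv(\U(T))$ in unital C$^*$-algebras of real rank zero whose projections are compared by a faithful tracial state. He also treated simple purely infinite C$^*$-algebras \cite[Theorem 6.1]{S}. Ng and Skoufranis \cite{NS} allowed many tracial states, and Ng, Robert, and Skoufranis \cite{NRS} described $\cconv(\U(T))$ by tracial inequalities in every unital C$^*$-algebra. For normal operators and commuting tuples, see \cite{HL, MS}.

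Such descriptions do not say how many conjugates are needed. Let $\conv_N(\U(T))$ be the set of convex combinations of $N$ elements of $\U(T)$, and for a unital C$^*$-algebra $\fA$ put
\[
\delta_N(\fA) := \sup\left\{ \dist\big(S, \conv_N(\U(T))\big) \mid T \in \fA,\ 0 \leq T \leq 1,\ S \in \cconv(\U(T)) \right\}.
\]
Trivially $\delta_N(\fA) \leq 1$. One says that $\fA$ has \emph{uniform majorization} if $\delta_N(\fA) \to 0$. For the simple algebras of real rank zero studied in \cite{NS}, an error $O(1/n)$ is obtained there with $O(2^{n^3/3})$ conjugates. By \cite[Theorem 1.2]{NRS}, strict comparison by traces implies uniform majorization, but the proof gives no rate. The same paper exhibits a simple nuclear C$^*$-algebra without uniform majorization. The related problem of averaging onto the centre is studied in \cite{ART}.

In this paper we compute $\delta_N(\fA)$ for every unital C$^*$-algebra with the Global Glimm Property. This class contains all infinite dimensional, unital, simple C$^*$-algebras and all unital $\mathcal{Z}$-stable C$^*$-algebras. Theorems \ref{thm:main} and \ref{thm:converse} show that, for every $N$,
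\[
\delta_N(\fA) = \begin{cases} 1/N & \text{if $\fA$ has strict comparison by traces,} \\ 1 & \text{otherwise.} \end{cases}
\]
Equal weights suffice in the first case. Nothing is assumed about simplicity, real rank, stable rank, nuclearity, or separability. The remaining six sections are organized as follows.

Section \ref{sec:prelim} collects the facts we need about traces, Cuntz comparison, and the ultrapower $\fA_\omega$.

Section \ref{sec:divide} replaces the matrix subalgebras used in \cite{S}, which need not exist here. Under strict comparison and the Global Glimm Property, every self-adjoint element commutes with unital images of dimension drop algebras in $\fA_\omega$ (Theorem \ref{thm:drop}). Thiel \cite{T} showed that these hypotheses imply almost divisibility of the Cuntz semigroup. We need divisibility under weaker comparison hypotheses too, so we include a proof.

Section \ref{sec:polar} supplies the unitaries, by approximating suitable zero divisors by invertibles (Theorem \ref{thm:polar}). This approach goes back to R\o rdam \cite{R91}; see also \cite{Rob, L}.

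Section \ref{sec:main} proves the bound $1/N$ (Theorem \ref{thm:main}). We realize $S$ as the mean of a commuting family of probability weights and sample these weights at $N$ equally spaced points of a circle. The latter device is known in statistics as systematic sampling \cite{M}.

Section \ref{sec:converse} shows that a single inequality $\delta_N(\fA) < 1$ forces strict comparison by traces (Theorem \ref{thm:converse}). The main step upgrades a coarse form of comparison. The closest results of this kind are \cite[Theorem 5.7]{APTV} and \cite[Theorem 5.6]{SV}, which assume quantitative divisibility conditions.

Section \ref{sec:examples} treats matrices, deduces the sharp form of both theorems of \cite{S}, and shows that the Global Glimm Property cannot be dropped. There is a C$^*$-algebra with strict comparison by traces for which $\delta_N \geq 2/N$ whenever $N \geq 2$ (Theorem \ref{thm:example}). We do not determine the best rate valid for all C$^*$-algebras with strict comparison by traces.

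\section{Preliminaries}\label{sec:prelim}

Throughout, $\fA$ is a non-zero unital C$^*$-algebra and $E_{ij}$ are matrix units. For a positive matrix $x$ over $\fA$, we write $\her(x)$ for the hereditary subalgebra it generates, $\supp(x)$ for its support projection in the bidual, and $[x]$ for its Cuntz class. Cuntz subequivalence is denoted by $\precsim$ and spectral projections by $\chi_J(x)$. An element is \emph{full} if it lies in no proper ideal. If $x \geq 0$ is full, then so is $(x-\ep)_+$ for small $\ep$.

\begin{defn}
A \emph{trace} is a lower semicontinuous, additive, positively homogeneous map $\tau : \fA_+ \to [0,\infty]$ with $\tau(0)=0$ and $\tau(x^*x) = \tau(xx^*)$. We extend it to matrices without normalization and put $d_\tau(x) := \lim_k \tau(x^{1/k})$. The function $\tau \mapsto d_\tau(x)$ is denoted by $d(x)$.
\end{defn}

Inequalities between the functions $d(x)$ thus refer to all traces, bounded or not. Each trace extends to a normal trace on the bidual, and then $d_\tau(x) = \tau(\supp(x))$. (Take the usual normal extension on the closed ideal where $\tau$ is densely finite, and the value $\infty$ on the complementary summand.)

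\begin{thm}[{\cite[Theorem 1.1 and Sections 2--4]{NRS}}]\label{thm:NRS}
Let $S, T \in \fA$ be self-adjoint.
\begin{enumerate}
\item $S \in \cconv(\U(T))$ if and only if $\tau((\pm S - t)_+) \leq \tau((\pm T-t)_+)$ for both signs, all traces $\tau$, and all real $t$.
\item If $S, T \geq 0$ and $\tau((S-t)_+) \leq \tau((T-t)_+)$ for all traces $\tau$ and all $t \geq 0$, then $S \in \cconv\{cTc^* \mid \|c\| \leq 1\}$.
\end{enumerate}
\end{thm}

\begin{defn}
Let $0 < \gamma < 1$ and $L \in \mathbb{N}$. We say $\fA$ has \emph{$(\gamma, L)$-comparison} if $d(x) \leq \gamma d(y)$ implies $[x] \leq L[y]$ for $x, y \in \fA_+$. It has \emph{strict comparison by traces} if every $\M_k(\fA)$ has $(\gamma,1)$-comparison for every $\gamma < 1$.
\end{defn}

When $y$ is full, $d(x) \leq \gamma d(y)$ need only be checked on tracial states, since $d_\tau(y) = \infty$ whenever $\tau(1) = \infty$.

\begin{defn}
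An \emph{$n$-tower} in a C$^*$-algebra is a completely positive, contractive, order zero map $\phi$ from $\M_n(\bC)$ into it. A \emph{core} of $\phi$ is a positive element $e$ with $\phi(E_{11})e = e$. The \emph{translates} of $e$ are the elements $\phi(E_{j1})e\phi(E_{1j})$.
\end{defn}

The translates are pairwise orthogonal and equivalent to $e$, and $\phi(1)$ acts as a unit on them.

\begin{lem}\label{lem:basic}
Let $x, y$ be positive matrices over $\fA$ and let $\ep > 0$.
\begin{enumerate}
\item If $\|x-y\| < \ep$, then $(x-\ep)_+ \precsim y$. If $x \leq y$, then $(x-\ep)_+ \precsim (y-\ep)_+$. If $(x-\eta)_+ \precsim y$ for all $\eta > 0$, then $x \precsim y$.
\item If $[x] \leq L[y]$ and $g \geq 0$ is continuous and vanishes near $0$, then there are $\eta > 0$ and rectangular matrices $v_s$ with $g(x) = \sum_{s=1}^L v_s^*v_s$ and $v_sv_s^* \in \her((y-\eta)_+)$.
\item If $n[x] \leq [y]$, then $\her(y)$ contains an $n$-tower with a core equivalent to $(x-\ep)_+$.
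\item If $x \in \her(y)$, there is a positive $r \in \her(y)$, orthogonal to $(x-\ep)_+$, with $\supp(r) \geq \supp(y) - \supp(x)$ and $[y] \leq [x] + [r]$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) are standard consequences of \cite[Section 2]{R92}. For (3), choose $v$ with $v^*v = (x-\ep/2)_+ \otimes 1_n$ and $vv^* \in \her(y)$. Its polar decomposition embeds $\M_n(\her((x-\ep/2)_+))$ in $\her(y)$. For (4), take $r = (\ep - x)_+ \, y \, (\ep-x)_+$ and note that $\supp(x + r) = \supp(y)$.
\end{proof}

\begin{defn}[\cite{KR}]
The algebra $\fA$ has the \emph{Global Glimm Property} if, for all $y \in \fA_+$, $n \in \mathbb{N}$, and $\ep > 0$, $\her(y)$ contains an $n$-tower with a core $e$ such that $[(y-\ep)_+] \leq M[e]$ for some $M \in \mathbb{N}$.
\end{defn}

This agrees with the usual formulation by \cite[Theorem 3.6]{TV} and Lemma \ref{lem:basic}(3). If $y$ is full, $e$ can be taken full. The property passes to quotients and to matrix algebras \cite[Section 3]{TV}.

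\begin{exam}
Infinite dimensional, unital, simple C$^*$-algebras have the Global Glimm Property. So do C$^*$-algebras of real rank zero or stable rank one without elementary ideal-quotients (see \cite{TV}). So do $\mathcal{Z}$-stable C$^*$-algebras, as their Cuntz semigroups are almost divisible.
\end{exam}

\begin{lem}\label{lem:subhom}
Let $\fC$ be a unital, separable, subhomogeneous C$^*$-algebra. Let each of $x, y$ be an element of $\fC_+$ or the support projection of one. If $\mathrm{tr}(\pi(x)) \leq \mathrm{tr}(\pi(y))$ for all irreducible representations $\pi$ of $\fC$, then $\tau(x) \leq \tau(y)$ for all traces $\tau$.
\end{lem}
\begin{proof}
By Choquet's theorem and monotone convergence, the inequality holds for all tracial states. Hence it holds for the centre-valued trace of $\fC^{**}$. That map is a finite average of inner automorphisms, because $\fC^{**}$ is a finite direct sum of matrix algebras over abelian algebras.
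\end{proof}

Fix a free ultrafilter $\omega$ on $\mathbb{N}$ and let $\fA_\omega \supseteq \fA$ be the norm ultrapower. A sequence of traces $\tau_k$ on $\fA$ defines a trace on $\fA_\omega$ by
\[
\tau(x) = \sup_{\rho > 0} \lim_{k \to \omega} \tau_k((x_k - \rho)_+),
\]
where $(x_k)$ is a positive lift of $x$. These are the \emph{limit traces}. For this construction and for versions of the next lemma, see \cite{ERS, APRT}.

\begin{lem}\label{lem:compact}
Let $0 < \gamma < \gamma'$ and $\ep > 0$.
\begin{enumerate}
\item If $x, y \in \M_r(\fA)_+$ and $d(x) \leq \gamma d(y)$, then $d((x-\ep)_+) \leq \gamma' d((y-\eta)_+)$ for some $\eta > 0$.
\item Suppose $\fA$ has strict comparison by traces and $\gamma < 1$. If $x, y \in (\fA_\omega)_+$ and $d_\tau(x) \leq \gamma d_\tau(y)$ for all limit traces, then $x \precsim y$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $x, y$ be positive matrices over $\fA_\omega$ with positive lifts $(x_k), (y_k)$, and suppose $d_\tau(x) \leq \gamma d_\tau(y)$ for all limit traces. We claim that for some $\eta > 0$,
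\[
d((x_k-\ep)_+) \leq \gamma' d((y_k-\eta)_+) \quad \text{for $\omega$-almost all } k.
\]
Otherwise there are $\eta_k \to 0$ along $\omega$ and suitably scaled traces $\tau_k$ with $d_{\tau_k}((x_k-\ep)_+) > 1 > \gamma' d_{\tau_k}((y_k-\eta_k)_+)$ for $\omega$-almost all $k$. Their limit trace has $d_\tau(x) \geq 1 \geq \gamma' d_\tau(y)$, a contradiction.

Constant sequences give (1). For (2), take $\gamma' < 1$. Strict comparison gives $v_k$ with $v_k^*v_k = (x_k - 2\ep)_+$ and $v_kv_k^* \in \her((y_k-\eta)_+)$, so $v_kv_k^* \leq \eta^{-1}\|x_k\| y_k$. Hence $(x-2\ep)_+ \precsim y$ for every $\ep$.
\end{proof}

\section{Dividing Self-Adjoint Operators}\label{sec:divide}

Let $Z_{n,n+1}$ be the algebra of continuous functions $f : [0,1] \to \M_n(\bC) \otimes \M_{n+1}(\bC)$ with $f(0) \in \M_n(\bC) \otimes 1$ and $f(1) \in 1 \otimes \M_{n+1}(\bC)$. This section proves the following.

\begin{thm}\label{thm:drop}
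Suppose $\fA$ has the Global Glimm Property and strict comparison by traces. For every self-adjoint $T \in \fA$ and every $n \geq 2$, there is a unital $*$-homomorphism $Z_{n,n+1} \to \fA_\omega \cap \{T\}'$.
\end{thm}

We first fill most of a hereditary subalgebra with a tower. We then perturb $T$ so that its spectrum can be cut into short intervals with little loss, and put a tower over each interval. The lemmas assume less than strict comparison because they are used again in Section \ref{sec:converse}. In this section $\fA$ has the Global Glimm Property.

\begin{lem}\label{lem:rank}
Let $y \in \fA_+$, $0 < s < t$, and $\ep, \kappa > 0$. There are $\eta > 0$ and $z = z_1 \oplus \cdots \oplus z_J$, with $z_j \in \fA_+$ and $d(z_j) \leq \kappa d(y)$, such that
\[
s\, d((y-\ep)_+) \leq d((z-\eta)_+) \leq d(z) \leq t\, d(y).
\]
\end{lem}
\begin{proof}
Fix $s' \in (s,t)$ and $n$ with $1/n \leq \min\{\kappa, t-s'\}$. Choose $e \in \fA_+$ with $n[e] \leq [y]$ and $[(y-\ep/4)_+] \leq M[e]$. Let $g$ be a continuous function with values in $[0,s']$ that is $0$ on $[0,\ep/3]$ and $s'$ on $[\ep/2,\infty)$. By Lemma \ref{lem:basic}(2), $g(y) = \sum v_i^*v_i$ with $x := \sum v_iv_i^* \in \her(e)$. Put $z_j = (x-j+1)_+$ for $1 \leq j \leq J$, where $J \geq \|x\|$. Then $d(z_j) \leq d(e) \leq \kappa d(y)$ and
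\[
x \leq \sum_j \supp(z_j) \leq x + \supp(x).
\]
Since $\tau(x) = \tau(g(y))$ for all traces, we get $s' d((y-\ep/2)_+) \leq d(z) \leq s' d(y) + d(e) \leq t\,d(y)$. Now apply Lemma \ref{lem:compact}(1).
\end{proof}

\begin{lem}\label{lem:place}
Suppose $\fA$ has $(\gamma, L)$-comparison. Let $0 < \rho < 1/4$ and let $x_1, \ldots, x_J, y \in \fA_+$ satisfy
\[
L \sum_j d(x_j) \leq (1-4\rho) d(y) \quad\text{and}\quad d(x_j) \leq \gamma\rho\, d(y) \text{ for all } j.
\]
For every $\ep > 0$ there are pairwise orthogonal $y_j \in \her(y)_+$ with $[(x_j-\ep)_+] \leq L[y_j]$. In particular, $\sum_j [x_j] \leq [y]$ if $L = 1$.
\end{lem}
\begin{proof}
Put $x_j' = (x_j - \ep/2)_+$. Lemma \ref{lem:compact}(1) gives $y' = (y-\eta)_+$ with $L\sum d(x_j') \leq (1-3\rho)d(y')$ and $d(x_j') \leq 2\gamma\rho\, d(y')$. Take $n \geq J/\rho$ and an $n$-tower $\phi$ in $\her(y)$ with a core whose translates $e_j$ satisfy $[y'] \leq M[e_j]$. Lemma \ref{lem:basic}(4), applied to $\phi(E_{11} + \cdots + E_{JJ})$, gives $w_1 \in \her(y)_+$ orthogonal to $e_1, \ldots, e_J$ with $d(w_1) \geq (1-\rho)d(y)$.

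Suppose $y_1, \ldots, y_{j-1}, w_j \in \her(y)_+$ have been chosen, orthogonal to each other and to $e_j, \ldots, e_J$, with
\[
d(w_1) \leq d(w_j) + L\sum_{i<j} d(x_i').
\]
If $d_\tau(y') < \infty$, this gives $d_\tau(w_j) \geq 2\rho\, d_\tau(y')$. Otherwise $d_\tau(e_j) = \infty$. Hence $d(x_j') \leq \gamma d(w_j + e_j)$, and so $[x_j'] \leq L[w_j+e_j]$. Write $(x_j' - \ep/4)_+ = \sum_{s=1}^L v_s^*v_s$ with $z := \sum v_sv_s^* \in \her(w_j+e_j)$. Then $d(z) \leq L\,d(x_j')$ and $[(x_j'-\ep/4)_+] \leq L[z]$. Thus $y_j = (z-\eta')_+$ satisfies $[(x_j-\ep)_+] \leq L[y_j]$ for small $\eta' > 0$. Lemma \ref{lem:basic}(4) gives $w_{j+1} \in \her(w_j+e_j)$ orthogonal to $y_j$ with $d(w_j) \leq d(w_{j+1}) + d(z)$, which continues the recursion.
\end{proof}

\begin{lem}\label{lem:tower}
Suppose $\fA$ has $(\gamma,1)$-comparison for some $\gamma$. For $y \in \fA_+$, $n \in \mathbb{N}$, $\ep > 0$, and $0<\delta<1$, there is an $n$-tower in $\her(y)$ with a core $e$ satisfying $n\,d(e) \geq (1-\delta)d((y-\ep)_+)$.
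\end{lem}
\begin{proof}
Take $z$ from Lemma \ref{lem:rank} with $s = (1-\delta)/n$, $t = (1-\delta/2)/n$, and $\kappa = \gamma\delta/8$. Lemma \ref{lem:place} gives $n[z] \leq [y]$, and Lemma \ref{lem:basic}(3) gives the tower.
\end{proof}

The next lemma empties a neighbourhood of a point of the spectrum, up to an error that is relatively small for every trace.

\begin{lem}\label{lem:wall}
Suppose $\fA$ has $(\gamma,1)$-comparison for some $\gamma$. Let $c \in \fA$ be self-adjoint, let $\ep, \delta > 0$, and let $P = \chi_{(-\ep,\ep)}(c)$. There is $k \in \fA$ with $0 \leq k \leq 3\ep P$ such that, for all small $\eta > 0$, the projection $W = \chi_{(-\eta,\eta)}(c+k)$ satisfies
\[
W \leq P \quad\text{and}\quad \tau(W) \leq \delta\, \tau(P-W) \text{ for all traces } \tau.
\]
\end{lem}
\begin{proof}
Let $P_0 = \chi_{(-\ep/2,\ep/2)}(c)$. By Lemma \ref{lem:tower}, $\her((\ep-|c|)_+)$ contains a $2$-tower $\phi$ with a core $e$ such that $\tau(P_0) \leq 3d_\tau(e)$ for all $\tau$. Put
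\[
c_1 = c + 2\ep\phi(E_{11}), \quad P_1 = \chi_{(-\ep/4,\ep/4)}(c_1), \quad Q = P - \supp(\phi(E_{11})).
\]
As $P$ commutes with $c_1$ and $c_1 = c$ on $1-P$, we have $P_1 \leq P$.

Let $R \leq P$ be a projection on whose range $\|c_1\xi\| \geq \frac{\ep}{2}\|\xi\|$. Then $R \wedge P_1 = 0$, so $\tau(R) \leq \tau(P-P_1)$ by Kaplansky's formula. This applies to $R = \supp(e)$, where $c_1\xi = c\xi + 2\ep\xi$, and to $R = Q \wedge (P-P_0)$, where $c_1\xi = c\xi$. Therefore
\[
\tau(Q) \leq \tau(Q \wedge (P-P_0)) + \tau(P_0) \leq 4\tau(P-P_1).
\]
Since $P - Q \sim \supp(\phi(E_{22})) \leq Q$, we get $\tau(P) \leq 8\tau(P-P_1)$, and hence $\tau(P_1) \leq \frac78 \tau(P)$.

Repeat with $(c_1, \ep/4)$ in place of $(c,\ep)$, and so on. This produces $c_j$ with $0 \leq c_j - c \leq 3\ep P$ and decreasing projections $P_j = \chi_{(-4^{-j}\ep, 4^{-j}\ep)}(c_j)$ with
\[
\tau(P_j) \leq (7/8)^j \tau(P) \leq 8(7/8)^j\tau(P-P_j).
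\]
Take $k = c_j - c$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drop}]
Let $\ep > 0$, $\delta = 1/(30n)$, and $t_l = 10\ep l$ for $l \in \mathbb{Z}$. Only finitely many indices will contribute. Apply Lemma \ref{lem:wall} to each $T - t_l$ and add the resulting orthogonal perturbations to $T$. We get a self-adjoint $T'$ with $\|T'-T\| \leq 3\ep$ and an $\eta \in (0,\ep)$ such that the projections
\[
W_l = \chi_{(t_l-\eta,\, t_l+\eta)}(T') \quad\text{and}\quad C_l = \chi_{[t_l+\eta,\, t_{l+1}-\eta]}(T')
\]
satisfy $\tau(W_l) \leq \delta\,\tau(C_{l-1} + C_l)$ for all traces. By Lemma \ref{lem:tower} there are towers $\phi_l : \M_4(\bC) \otimes \M_n(\bC) \to \fA$, supported under $\chi_{(t_l,t_{l+1})}(T')$, with cores $e_l$ such that $4n\,d_\tau(e_l) \geq (1-\delta)\tau(C_l)$. Define the $n$-tower $\phi(a) = \sum_l \phi_l(1 \otimes a)$ and put $r = 1 - \phi(1)$.

Let $g_l$ be the piecewise linear partition of unity with $g_l(t_l) = 1$ and support $[t_{l-1},t_{l+1}]$. Put $r_l = r^{1/2}g_l(T')r^{1/2}$, so $r = \sum r_l$. The projection $R_l = \chi_{(t_{l-1},t_{l+1})}(T')$ commutes with $r$, so $r_l$ is supported under $R_l$. Also $r_l$ is orthogonal to the translates of $e_{l-1}$ and $e_l$. Writing $\Sigma_l = \sum_{k=l-2}^{l+1}\tau(C_k)$, we obtain
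\[
d_\tau(r_l) + (1-\delta)\tau(C_{l-1}+C_l) \leq \tau(R_l) \leq \tau(C_{l-1}+C_l) + 2\delta\Sigma_l.
\]
Hence $d_\tau(r_l) \leq 3\delta\Sigma_l$, which is also true when $\Sigma_l = \infty$.

Let $y_l$ be the sum, over $l-2 \leq k \leq l+1$, of the translate of $e_k$ under $\phi_k(E_{ll} \otimes E_{11})$, where $l$ is read modulo $4$ in $E_{ll}$. The $y_l$ are pairwise orthogonal, $\phi(E_{11})y_l = y_l$, and $d_\tau(y_l) \geq \frac{1-\delta}{4n}\Sigma_l$. So $d(r_l) \leq \frac12 d(y_l)$, and there are $v_l$ with $v_l^*v_l = (r_l-\ep)_+$ and $v_lv_l^* \in \her(y_l)$. Put $v = \sum v_l$. Then
\[
\phi(E_{11})v = v, \quad \|v^*v - r\| \leq 2\ep, \quad \|[T',\phi(a)]\| \leq 10\ep\|a\|, \quad \|[T',v]\| \leq 120\ep.
\]
The second relation holds because the $r_l$ of a given parity are orthogonal. For the last, $\|[T',v_l]\| \leq 30\ep$, and the terms in one residue class modulo $4$ lie in orthogonal corners.

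Letting $\ep \to 0$ gives an $n$-tower $\phi$ and an element $v$ in $\fA_\omega \cap \{T\}'$ with $v^*v = 1-\phi(1)$ and $\phi(E_{11})v = v$. Thus the equivalent orthogonal elements $b_j = \phi(E_{jj})$ satisfy $1 - \sum b_j \precsim (b_1 - \frac12)_+$ in that algebra. Any unital C$^*$-algebra containing such elements receives a unital $*$-homomorphism from $Z_{n,n+1}$. This is \cite[Proposition 5.1, (ii)$\Rightarrow$(iv)]{RW}, an implication that does not require stable rank one.
\end{proof}

\section{Unitary Polar Decompositions}\label{sec:polar}

Comparison produces elements that intertwine positive operators, whereas we need unitaries. The following result bridges the gap. In this section $\fA$ has the Global Glimm Property and strict comparison by traces.

\begin{thm}\label{thm:polar}
Let $w \in \fA_\omega$. If $wz_1 = 0 = z_2w$ for some full positive $z_1, z_2 \in \fA_\omega$, then $w = U|w|$ for a unitary $U \in \fA_\omega$.
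\end{thm}

We first treat a common left and right annihilator in $\fA$, by adding one piece of small rank at a time. We then show that two annihilators can be aligned.

\begin{lem}\label{lem:twosided}
If $w \in \fA$ and $zw = wz = 0$ for a full $z \in \fA_+$, then $w$ is a limit of invertible elements.
\end{lem}
\begin{proof}
In this proof $\tau$ ranges over the tracial states, if there are any. Choose orthogonal full positive contractions $z_0, z' \in \her(z)$, a $\kappa > 0$ with $\tau(z_0) \geq 4\kappa$, and a full $y \geq 0$ with $d_\tau(y) \leq \kappa$. Write $1 = \sum_{j=1}^m r_j^*yr_j$ and let $w = v|w|$ be the polar decomposition. The elements
\[
s_j = v|w|^{1/2}r_j^*yr_j|w|^{1/2} \in \fA
\]
sum to $w$, are annihilated on both sides by $z$, and satisfy $d_\tau(s_j^*s_j) \leq \kappa$. Choose orthogonal full positive $z_1, \ldots, z_m \in \her(z')$. Let $\fD_j$ be the hereditary subalgebra of elements annihilated on both sides by $z_{j+1}, \ldots, z_m$, so that $\fD_m = \fA$. We show by induction that $w_j = s_1 + \cdots + s_j$ is a limit of invertibles of $\bC 1 + \fD_j$. This is trivial for $w_0 = 0$.

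Let $p = |w_{j-1}|$. By induction $w_{j-1}$ is a limit of elements $up$ with $u$ unitary in $\bC 1 + \fD_{j-1}$. So it suffices to approximate $p + s$, where $s = u^*s_j \in \fD_{j-1}$. Let $q = p^2 + s^*s + ss^*$. For $\eta > 0$ put
\[
g = \min\{1, (q-\eta)_+/\eta\}, \quad k = (1-q/\eta)_+, \quad R = kz_0k + z_j \in \fD_j.
\]
Then $p' = gpg$ and $s' = gsg$ tend to $p$ and $s$ as $\eta \to 0$, and both are annihilated on both sides by the full positive contraction $R$. Since $z_0p = 0$ and $\tau(\supp(q) - \supp(p)) \leq 2\kappa$,
\[
d_\tau(R) \geq \tau\big(z_0(1-\supp(q))\big) \geq 2\kappa \geq 2d_\tau(s'^*s').
\]
Hence $s'^*s' \precsim R^2$, and so $s'$ is a limit of products $ab$ with $a \in s'\fA R$ and $b \in R\fA s'$. Such $a, b$ lie in $\fD_j$ and satisfy $a^2 = b^2 = ap' = p'b = 0$. For $t > 0$ the element
\[
(1+a/t)(p'+t^2)(1+b/t) = p' + ab + ta + tb + t^2
\]
is therefore invertible, and it tends to $p' + ab$ as $t \to 0$.
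\end{proof}

\begin{lem}\label{lem:align}
If $z_1, z_2 \in \fA_+$ are full, there are a full positive $z \in \her(z_1)$ and a unitary $u \in \fA$ with $uzu^* \in \her(z_2)$.
\end{lem}
\begin{proof}
Replace $z_i$ by a full core of a $4$-tower in $\her(z_i)$. Then $y_iz_i = z_i$ for positive contractions $y_i$ with $d_\tau(y_i) \leq 1/4$ on tracial states. Let $\eta = 1/100$ and $g = (\eta - y_1 - y_2)_+$, and let $\I$ be the closed ideal generated by $g$. As $d_\tau(g) \geq 1/2$ on tracial states, $2[1] \leq [z_i] + 5[g]$. So, in $\fA/\I$, the image of $\her(z_1)$ contains orthogonal projections $p, p'$ and the image of $\her(z_2)$ contains a projection $q$, all equivalent to $1$.

In $\her((qp'q - \eta/4)_+)$, choose a $2$-tower $\phi$ with a core $e$ whose ideal contains $(qp'q-\eta/2)_+$. Put $a_1 = p$ and $a_2 = q - \phi(E_{11})$. Consider any irreducible representation of $\fA/\I$, which we suppress from the notation. There $a_1$ has norm one. So does $a_2$, as it either equals $q$ or acts as a unit on $\phi(E_{22}) \neq 0$. Moreover the spectrum of $a_1 + a_2$ meets $[0,\eta)$. Indeed, if $e = 0$ in the representation, then $\|p'(a_1+a_2)p'\| \leq \|qp'q\| \leq \eta/2$. Otherwise take $\zeta \neq 0$ in the range of $e$. It lies in the range of $qp'q$, so $\zeta = q\xi$ for some $\xi = p'\xi$, and then $a_1\xi = a_2\xi = 0$.

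Lift $a_i$ to a positive contraction $b_i \in \her(z_i)$. (If $\I = \fA$, take $b_i = 0$.) Then $(b_i - \frac12)_+$ is full modulo $\I$. As $z_i$ is full, $\I \cap \her(z_i)$ generates $\I$. So it contains a positive $k_i$ such that $(b_i-\frac12)_+ + (k_i - \frac12)_+$ is full. The contraction $x_i = \min\{1, b_i+k_i\} \in \her(z_i)$ also lifts $a_i$, and $(x_i-\frac12)_+$ is full. Since $x_1 + x_2 \leq y_1 + y_2$, the spectrum of $x_1+x_2$ also meets $[0,\eta)$ in every irreducible representation that does not vanish on $\I$. Hence $(\eta - x_1 - x_2)_+$ is full.

Choose a full positive element of $\her((x_1-\frac12)_+)$ whose rank is so small that it is Cuntz subequivalent to $(x_2-\frac12)_+$. Lemma \ref{lem:basic}(2) then gives a contraction $t$ with
\[
t^*t \in \her((x_1-\tfrac12)_+), \quad tt^* \in \her((x_2-\tfrac12)_+), \quad z := (|t|-\tfrac12)_+ \text{ full}.
\]
Let $k = f(x_1+x_2)$, where $0 \leq f \leq 1$ is $1$ on $[0,\eta]$ and $0$ on $[2\eta,\infty)$. From $t^*t \leq 2x_1$ and $tt^* \leq 2x_2$ we get $\|tk\|, \|kt\| \leq 2\sqrt{\eta}$. Lemma \ref{lem:twosided} applies to $(1-k)t(1-k)$, so the distance from $t$ to the invertibles is at most $4\sqrt\eta < \frac12$. By \cite[Theorem 2.2]{R88}, whenever $\alpha$ exceeds this distance, some unitary $u \in \fA$ agrees with the polar part of $t$ on $\chi_{(\alpha,\infty)}(|t|)$. Taking $\alpha = \frac12$ gives $uzu^* = (|t^*|-\frac12)_+ \in \her(z_2)$.
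\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Suppose first that $w, z_1, z_2 \in \fA$, with $z_1,z_2$ full in $\fA$. With $z$ and $u$ as in Lemma \ref{lem:align}, $z$ annihilates $u^*w$ on both sides. So $w$ is a limit of invertibles by Lemma \ref{lem:twosided}.

In general, take a lift $(w_k)$, positive lifts $(z_{i,k})$, and $\eta > 0$ such that both $(z_i-\eta)_+$ are full. Then $(z_{i,k}-\eta)_+$ is full for $\omega$-almost all $k$. The elements $(1-z_{2,k}/\eta)_+w_k(1-z_{1,k}/\eta)_+$ also represent $w$, and the first case applies to them. Thus $w$ is represented by invertible elements, whose unitary parts define $U$.
\end{proof}

\section{Convex Hulls of Unitary Orbits}\label{sec:main}

We can now prove the optimal estimate.

\begin{thm}\label{thm:main}
Let $\fA$ be a unital C$^*$-algebra with the Global Glimm Property and strict comparison by traces. If $T \in \fA$ is self-adjoint and $S \in \cconv(\U(T))$, then for every $N \in \mathbb{N}$,
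\begin{equation}\label{eq:main}
\inf \left\{ \Big\| S - \frac1N\sum_{i=1}^N U_i^*TU_i \Big\| \ \Big|\ U_1, \ldots, U_N \in \fA \text{ unitary} \right\} \leq \frac{\diam(\sigma(T))}{N}.
\end{equation}
Moreover, $\delta_N(\fA) = 1/N$.
\end{thm}

The idea is as follows. Given a probability vector $(p_0, \ldots, p_m)$, cut a circle of length one into consecutive arcs of lengths $p_l$, and give the $l$th arc the value $l/m$. The points of value at least $l/m$ form a single arc. So the average value at $N$ equally spaced points is within $1/N$ of the mean $\sum_l p_l\, l/m$. If the points are rotated uniformly, each one separately has distribution $p$. The next two lemmas provide the rotation parameter and the probability vector in $\fA_\omega$.

\begin{lem}\label{lem:h}
There is a positive contraction $h \in Z_{n,n+1}$ such that, in every irreducible representation, the proportion of eigenvalues of $h$ in any interval $J \subseteq [0,1]$ is within $1/n$ of the length of $J$.
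\end{lem}
\begin{proof}
Let $h(0) = \diag(\frac1n, \ldots, \frac nn) \otimes 1$ and $h(1) = 1 \otimes \diag(\frac{1}{n+1}, \ldots, \frac{n+1}{n+1})$. Join them by interpolating the increasing eigenvalue lists linearly and conjugating by a path of unitaries. The increasing eigenvalue function $\lambda$ of each $h(t)$ satisfies $s \leq \lambda(s) \leq s + 1/n$ on $(0,1]$, which gives the claim.
\end{proof}

\begin{lem}\label{lem:commute}
Let $T \in \fA$ be self-adjoint, $S \in \cconv(\U(T))$, and $x_0, \ldots, x_m \in \fA_+$. Let $Z \subseteq \fA_\omega \cap \{S\}'$ be a unital image of $Z_{n,n+1}$. There is a unital positive linear map $\Phi : \fA \to \fA_\omega$ such that $\Phi(T) = S$, the $\Phi(x_l)$ commute with each other and with $Z$, and $\tau(\Phi(x)) \leq \tau(x)$ for all $x \in \fA_+$ and all limit traces $\tau$.
\end{lem}
\begin{proof}
Call $\Phi$ an \emph{averaging map} if it is induced by a sequence of convex combinations of inner automorphisms of $\fA$. For such a map, $\tau(\Phi((x-\rho)_+)) \leq \lim_\omega \tau_k((x-\rho)_+) \leq \tau(x)$, and the trace inequality follows by lower semicontinuity. By hypothesis some averaging map sends $T$ to $S$.

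Suppose $\Phi$ is an averaging map with $\Phi(T) = S$ such that $S, \Phi(x_0), \ldots, \Phi(x_{l-1})$ commute with each other and with $Z$. Together with $Z$ they generate a separable subhomogeneous algebra $\fC$ in which they are central. Let $\mathcal{K}$ be the set of convex combinations of the automorphisms of $\fA_\omega$ implemented by unitaries of $\fC$. By Kaplansky's density theorem, the weak$^*$ closure of $\{\Psi(\Phi(x_l)) \mid \Psi \in \mathcal{K}\}$ in $(\fA_\omega)^{**}$ is invariant under conjugation by the unitaries of $\fC^{**}$. Now $\fC^{**}$ is generated by a solvable group of unitaries: take the central unitaries and the clock and shift matrices of each homogeneous summand. So that weak$^*$ closure contains an element commuting with $\fC$.

By Day's Hahn--Banach argument, for each finite $\mathcal{F} \subseteq \fC$ there are $\Psi \in \mathcal{K}$ making $\max_{c \in \mathcal{F}}\|[\Psi(\Phi(x_l)), c]\|$ arbitrarily small. Each $\Psi \circ \Phi$ is an averaging map that agrees with $\Phi$ at $T, x_0, \ldots, x_{l-1}$. A diagonal argument gives an averaging map with these same values whose value at $x_l$ commutes with $\fC$. Induction on $l$ finishes the proof.
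\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The estimate is trivial for scalar $T$. After an affine change, it suffices to obtain the bound $1/N$ when $0 \leq T \leq 1$. Fix $m \in \mathbb{N}$, then $0 < \eta \leq \frac{1}{8(m+1)}$, and then $n > 8/\eta$. Let $f_l(t) = (1-|mt-l|)_+$ for $0 \leq l \leq m$. On $[0,1]$ we have $\sum f_l(t) = 1$ and $\sum \frac lm f_l(t) = t$.

By Theorem \ref{thm:drop} there are unital images $Z$ and $Z'$ of $Z_{n,n+1}$ in $\fA_\omega$ commuting with $S$ and $T$ respectively. Let $h \in Z$ and $h' \in Z'$ be the images of the element in Lemma \ref{lem:h}. Lemma \ref{lem:commute} gives positive elements $F_l = \Phi(f_l(T))$, commuting with each other and with $Z$, such that
\begin{equation}\label{eq:F}
\sum_l F_l = 1, \quad \sum_l \frac lm F_l = S, \quad \tau(F_l) \leq \tau(f_l(T)) \text{ for all limit traces } \tau.
\end{equation}
The joint spectrum of $F = (F_0, \ldots, F_m)$ lies in the simplex $\Delta$ of probability vectors.

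\emph{Step 1: arcs for $S$.} For $p \in \Delta$ put $q_l = (p_l - 8\eta)_+$ and $s_l = \sum_{k<l}q_k$, and let $J_l(p)$ be the arc $[s_l, s_{l+1}]$ in $\mathbb{R}/\mathbb{Z}$. Some $p_l$ is at least $8\eta$, so $s_{m+1} \leq 1-8\eta$. Define continuous functions on $\Delta \times \mathbb{R}/\mathbb{Z}$ and elements of $\fA_\omega$ by
\[
g_l(p,\theta) = \big(\min\{p_l - 4\eta,\ \eta - \dist(\theta, J_l(p))\}\big)_+, \qquad G_{l,i} = g_l(F, h + i/N).
\]
If $p_l \leq 4\eta$, then $g_l(p,\cdot) = 0$. Otherwise it is non-zero on an arc of length $q_l + 2\eta \leq p_l - 2\eta$. An arc pulls back to at most two intervals in $[0,1]$. So, in every irreducible representation of $Z_{n,n+1}$, the normalized rank of $g_l(p, h+i/N)$ is at most $(1-\eta)p_l$. Lemma \ref{lem:subhom} for $C(\Delta) \otimes Z_{n,n+1}$ gives
\begin{equation}\label{eq:G}
d_\tau(G_{l,i}) \leq (1-\eta)\tau(F_l).
\end{equation}
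All the $g_l$ vanish for $\theta \in (1-7\eta, 1-\eta)$. Apply to $h + i/N$ a continuous function that is positive on this arc and zero elsewhere. The result annihilates $G_{0,i}, \ldots, G_{m,i}$, and it is full by Lemma \ref{lem:h}.

\emph{Step 2: orthogonal pieces for $T$.} Let $\kappa = \eta/4$. Let $\psi$ be $0$ on $[0,\kappa]$, $1$ on $[1-\kappa,1]$, and linear in between. Put
\[
X = mT + \psi(h'), \qquad H_l = (X-l)_+(l+1-X)_+(h'-\kappa/2)_+.
\]
The $H_l$ are pairwise orthogonal and are annihilated by the full element $(\kappa/2 - h')_+$. Suppose $f_l(t) > 0$, and consider the interval
\[
\{s \in (\kappa/2,1] \mid l < mt + \psi(s) < l+1\}.
\]
Its length is $1-2\kappa$ if $mt = l$, and is at least $(1-2\kappa)f_l(t) + \kappa/2$ otherwise. In both cases it exceeds $(1-3\kappa)f_l(t) + 1/n$. Lemmas \ref{lem:h} and \ref{lem:subhom} for $C[0,1] \otimes Z_{n,n+1}$ give
\begin{equation}\label{eq:H}
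(1-3\eta/4)\,\tau(f_l(T)) \leq d_\tau(H_l).
\end{equation}

\emph{Step 3: the unitaries.} By \eqref{eq:F}, \eqref{eq:G}, \eqref{eq:H}, and Lemma \ref{lem:compact}(2), $G_{l,i} \precsim H_l$. So there are $\rho \in (0,1)$ and $v_{l,i} \in \fA_\omega$ with
\[
v_{l,i}^*v_{l,i} = (G_{l,i} - \eta/2)_+ \quad\text{and}\quad v_{l,i}v_{l,i}^* \in \her((H_l-\rho)_+).
\]
Put $w_i = \sum_l v_{l,i}$, so that $w_i^*w_i = \sum_l (G_{l,i}-\eta/2)_+$. Steps 1 and 2 provide full right and left annihilators of $w_i$. By Theorem \ref{thm:polar}, $w_i = U_i|w_i|$ with $U_i$ unitary.

\emph{Step 4: the estimate.} For $1 \leq l \leq m$ let $B_l = \min\{1, (X-l)_+/\rho\}$. Then $B_lv_{k,i}$ equals $v_{k,i}$ if $k \geq l$ and $0$ if $k < l$. Also $X - 1 \leq \sum_l B_l \leq X$, so
\begin{equation}\label{eq:B}
\Big\|T - \frac1m\sum_{l=1}^m B_l\Big\| \leq \frac1m.
\end{equation}
Fix $l$, and let $P_i^+$ and $P_i^-$ be the spectral projections of the commuting family $(F, h+i/N)$ for the sets
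\[
V^+ = \{(p,\theta) \mid s_l + \eta < \theta < s_{m+1}\} \quad\text{and}\quad V^- = \{(p,\theta) \mid 0 < \theta < s_l - \eta\}.
\]
On $V^+$ we have $g_k = 0$ for all $k < l$, and at each point $g_k = \eta$ for some $k \geq l$. Hence $(1-B_l)w_iP_i^+ = 0$ and $P_i^+ \leq \supp(|w_i|)$. As $P_i^+$ commutes with $|w_i|$, it follows that $(1-B_l)U_iP_i^+ = 0$. Thus $U_i^*B_lU_i \geq P_i^+$. In the same way, $U_i^*(1-B_l)U_i \geq P_i^-$.

Put $\beta = 9(m+1)\eta$. For fixed $p$, the sets $V^+$ and $V^-$ are open arcs of lengths at least $\sum_{k \geq l}p_k - \beta$ and $\sum_{k<l}p_k - \beta$ respectively. An open arc of length $\lambda$ contains at least $N\lambda - 1$ of any $N$ equally spaced points. Therefore
\[
\frac1N\sum_i P_i^+ \geq \sum_{k \geq l}F_k - \beta - \frac1N \quad\text{and}\quad \frac1N\sum_i P_i^- \geq 1 - \sum_{k \geq l}F_k - \beta - \frac1N,
\]
and so
\[
\Big\|\frac1N\sum_{i=1}^N U_i^*B_lU_i - \sum_{k \geq l}F_k\Big\| \leq \frac1N + \beta.
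\]
Averaging over $l = 1, \ldots, m$ and using \eqref{eq:F} and \eqref{eq:B}, we get
\[
\Big\|S - \frac1N\sum_{i=1}^N U_i^*TU_i\Big\| \leq \frac1N + 9(m+1)\eta + \frac1m.
\]
Lift the $U_i$ to sequences of unitaries in $\fA$. Letting $\eta \to 0$ and then $m \to \infty$ proves \eqref{eq:main}.

\emph{Step 5: sharpness.} Let $T$ be a core of norm one of a $k$-tower $\phi$ in $\fA$. Its translates are conjugate to it by unitaries of the form $\exp(\sqrt{-1}\,\phi(a))$, and their average $S$ has norm $1/k$. Every element of $\conv_N(\U(T))$ has norm at least $1/N$, since one of its weights is at least $1/N$. Hence $\delta_N(\fA) \geq 1/N - 1/k$ for every $k$.
\end{proof}

\section{Necessity of Strict Comparison}\label{sec:converse}

This section shows that if the conclusion of Theorem \ref{thm:main} fails, then no fixed number of conjugates improves on the trivial bound.

\begin{thm}\label{thm:converse}
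Let $\fA$ be a unital C$^*$-algebra with the Global Glimm Property. The following are equivalent:
\begin{enumerate}
\item $\fA$ has strict comparison by traces.
\item $\delta_N(\fA) = 1/N$ for all $N$.
\item $\delta_N(\fA) < 1$ for some $N$.
\item There are a full $e \in \fA_+$ and $N \in \mathbb{N}$ such that $d(x) \leq \frac12 d(y)$ implies $[x] \leq N[y]$ for all $x, y \in \her(e)_+$.
\end{enumerate}
\end{thm}

The main work is to remove the constants from $(\gamma,L)$-comparison, first $L$ and then $\gamma$. To remove $L$, we find two equivalent orthogonal pieces of $y$ that occupy a fixed proportion of it for every trace. The estimate used is Lindsey's bound for character matrices. In both lemmas $\fA$ has the Global Glimm Property.

\begin{lem}\label{lem:twin}
If $\fA$ has $(\gamma,L)$-comparison, then it has $(\gamma',1)$-comparison for some $\gamma' > 0$.
\end{lem}
\begin{proof}
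We claim there is $c \in (0,1)$ such that, for all $y \in \fA_+$ and $\ep > 0$, some $w \in \fA_+$ satisfies
\begin{equation}\label{eq:twin}
2[w] \leq [y] \quad\text{and}\quad d(w) \geq c\,d((y-\ep)_+).
\end{equation}
Given this, Lemma \ref{lem:compact}(1) shows that $(\gamma,L)$-comparison implies $(\gamma c/2, \lceil L/2 \rceil)$-comparison, and iteration proves the lemma.

To prove the claim, enlarge $L$ to a prime. Let $G = \mathbb{F}_L^6 \times \mathbb{F}_L^6$, $K = 2|G|+1$, and $t = 1/(2KL)$. Take $z$ and $\eta$ from Lemma \ref{lem:rank} with $s = t/2$ and $\kappa = \gamma/8$. Apply Lemma \ref{lem:place}, with $\rho = 1/8$, to the summands of $K$ copies of $z$. We obtain pairwise orthogonal positive elements $y_*$, $y_i$, $y_j'$ of $\her(y)$, for $i, j \in G$, such that $L$ times the class of each dominates $[(z-\eta/4)_+]$.

Let $x = g(z)$, where $0 \leq g \leq 1$ is $0$ on $[0,\eta/2]$ and $1$ on $[\eta,\infty)$. By Lemma \ref{lem:basic}(2) there are rows $v_{i,r}$ and $v'_{j,r}$, for $r \in \mathbb{F}_L$, with
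\[
x = \sum_r v_{i,r}^*v_{i,r} = \sum_r v_{j,r}'^*v'_{j,r}, \quad v_{i,r}v_{i,r}^* \in \her(y_i), \quad v'_{j,r}v_{j,r}'^* \in \her(y_j').
\]
Writing $i = (i_1,i_2)$ and $j = (j_1,j_2)$, put
\[
W = \sum_{i,j \in G} v'_{j,\, i_2 \cdot j_2}\, v_{i,\, i_1 \cdot j_1}^*.
\]
Then $W^*W \in \her(\sum y_i)$, $WW^* \in \her(\sum y_j')$, and $\|W\| \leq |G|^2$. By Lemma \ref{lem:basic}(2) and the Global Glimm Property, there is $e \in \her(y_*)_+$ with $2[e] \leq [y_*]$ and $[x] \leq M[e]$ for some $M$. Let $w = W^*W + e$. Then $2[w] \leq [y]$, and $d_\tau(w) = \infty$ whenever $d_\tau(x) = \infty$.

Suppose $d_\tau(x) < \infty$. Let $\zeta$ be a primitive $L$th root of unity. Put $a_{i,r} = v_{i,r}^*v_{i,r}$ and $b_{i,\alpha} = \sum_r \zeta^{-\alpha r}a_{i,r}$, and define $a'_{j,r}$ and $b'_{j,\beta}$ likewise. Then $b_{i,0} = b'_{j,0} = x$. As the trace of a product of two positive elements is non-negative, $\tau(b^*b) \leq \tau(x^2)$ for each $b = b_{i,\alpha}$ or $b'_{j,\beta}$. Orthogonality and Fourier inversion give
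\[
\tau(W^*W) = \sum_{i,j}\tau(a_{i,\, i_1 \cdot j_1}a'_{j,\, i_2 \cdot j_2}) = \frac{1}{L^2}\sum_{\alpha,\beta \in \mathbb{F}_L}\ \sum_{i,j}\zeta^{\alpha\, i_1 \cdot j_1 + \beta\, i_2 \cdot j_2}\,\tau(b_{i,\alpha}b'_{j,\beta}).
\]
For $(\alpha,\beta) = (0,0)$ the inner sum is $|G|^2\tau(x^2)$. For any other pair, the coefficient matrix is a tensor product of two matrices. One is $L^3$ times a unitary and the other has norm at most $L^6$. So the coefficient matrix has norm at most $L^{-3}|G|$, and by Cauchy--Schwarz the inner sum has modulus at most $L^{-3}|G|^2\tau(x^2)$. Hence $\tau(W^*W) \geq |G|^2\tau(x^2)/(2L^2)$, and
\[
d_\tau(w) \geq \frac{\tau(x^2)}{2L^2|G|^2} \geq \frac{t}{4L^2|G|^2}\, d_\tau((y-\ep)_+).
\]
This proves \eqref{eq:twin}.
\end{proof}

\begin{lem}\label{lem:boost}
If $\fA$ has $(\gamma,1)$-comparison for some $\gamma$, then it has $(\lambda,1)$-comparison for every $\lambda < 1$.
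\end{lem}
\begin{proof}
Let $x,y \in \fA_+$ with $d(x) \leq \lambda d(y)$, and let $\ep > 0$. Put $\rho = (1-\lambda)/8$, and choose $\delta>0$ and $n$ with $2\delta, 1/n \leq \gamma\rho$. Apply Lemma \ref{lem:wall} to $x - \ep$ and the interval $(-\ep/2,\ep/2)$, and let $x_1 = (x + k - \ep)_+$. Then $(x-\ep)_+ \precsim x_1$, $\supp(x_1) \leq \supp(x)$, and
\[
d(x_1) \leq d((x_1-\eta/2)_+) + \delta\, d(x).
\]
By Lemma \ref{lem:tower}, $\her(x_1)$ contains an $n$-tower $\phi$ with a core $e$ such that $n\,d(e) \geq (1-\delta)d((x_1-\eta/2)_+)$. Lemma \ref{lem:basic}(4) gives $r \in \her(x_1)$, orthogonal to the translates of $e$, with
\[
[x_1] \leq n[\phi(E_{11})] + [r].
\]
From $d(r) + n\,d(e) \leq d(x_1)$ we get $d(r) \leq 2\delta\, d(x)$. Also $n\,d(\phi(E_{11})) \leq d(x)$. Thus each of the $n+1$ summands on the right has rank at most $\gamma\rho\, d(y)$, and their total rank is at most $(\lambda+\rho)d(y)$. Lemma \ref{lem:place} gives $x_1 \precsim y$. As $\ep$ was arbitrary, $x \precsim y$.
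\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.

Assume (3) and fix $r$ with $\delta_N(\fA) < r < 1$. Take a $2$-tower $\phi$ with a full core $e$. It gives a copy of $\M_2(\fD)$ in $\fA$ with $\fD = \her(e)$ as upper left corner. Let $x, y \in \fD_+$ with $d(x) \leq \frac12 d(y)$, and let $\ep > 0$. Choose $\eta>0$ with $d((x-\ep)_+) \leq d((y-\eta)_+)$, and put
\[
x' = \min\{1, (x-\ep)_+/\ep\} \quad\text{and}\quad T = \min\{1, y/\eta\}.
\]
For $0 \leq t < 1$ we have $\tau((x'-t)_+) \leq (1-t)d_\tau(x') \leq \tau((T-t)_+)$. By Theorem \ref{thm:NRS}(2), $x'$ is a limit of convex combinations $\sum t_ic_iTc_i^*$ with $\|c_i\| \leq 1$. Using an approximate unit, we may take $c_i \in \fD$. The elements
\[
U_i = \begin{pmatrix} (1-c_i^*c_i)^{1/2} & -c_i^* \\ c_i & (1-c_ic_i^*)^{1/2} \end{pmatrix} \in 1 + \M_2(\fD)
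\]
are unitaries of $\fA$, and $S = \sum t_iU_iTU_i^*$ has lower right entry $\sum t_ic_iTc_i^*$. Approximate $S$ by $R \in \conv_N(\U(T))$ and compress by $\phi(E_{22})$. In this way we can arrange that $\|0 \oplus x' - \phi(E_{22})R\phi(E_{22})\| < r$. Hence
\[
[(x-2\ep)_+] \leq [(x'-r)_+] \leq [R] \leq N[y],
\]
and (4) follows.

Assume (4) and fix $k$. Write $1_k = \sum_{j=1}^m r_j^*r_j$ for rows $r_j$ with $r_jr_j^* \in \her(e)$. For $x \in \M_k(\fA)_+$, the element $x^\flat = \sum r_jxr_j^* \in \her(e)$ satisfies $[x^\flat] \leq m[x]$ and $[x] \leq m[x^\flat]$. So $\M_k(\fA)$ has $(1/(2m^2), m^2N)$-comparison. Lemmas \ref{lem:twin} and \ref{lem:boost}, applied to $\M_k(\fA)$, give (1).
\end{proof}

\section{Simple and Subhomogeneous C$^*$-Algebras}\label{sec:examples}

To cover all unital simple C$^*$-algebras, it remains to treat matrices. Here a classical rounding argument suffices.

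\begin{prop}\label{prop:matrix}
Inequality \eqref{eq:main} holds in $\M_n(\bC)$.
\end{prop}
\begin{proof}
Let $\alpha$ and $\beta$ be the decreasing eigenvalue lists of $S$ and $T$. Then $\alpha = D\beta$ for a doubly stochastic matrix $D$ (see \cite{A}). The entries, column sums, and initial partial row sums of $ND$ are the edge values of a flow: row $i$ is a path with nodes $(i,n), \ldots, (i,1)$, and node $(i,j)$ sends $ND_{ij}$ to a node for column $j$. By the integrality theorem for flows, there is an integer matrix $M$ for which each of these quantities is the floor or ceiling of its value for $ND$. So $M$ is non-negative with all line sums $N$, and by K\"onig's theorem it is a sum of $N$ permutation matrices. Summation by parts gives $\|(M-ND)\beta\|_\infty \leq \beta_1 - \beta_n$.
\end{proof}

\begin{cor}
A unital simple C$^*$-algebra $\fA$ has uniform majorization if and only if it has strict comparison by traces. In that case \eqref{eq:main} holds, and $\delta_N(\fA) = 1/N$ if $\fA$ is infinite dimensional. Otherwise $\delta_N(\fA) = 1$ for all $N$.
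\end{cor}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:converse} with Proposition \ref{prop:matrix}.
\end{proof}

We can now sharpen the two theorems of \cite{S}. As there, $S \prec_\tau T$ means that the eigenvalue function of $T$ majorizes that of $S$.

\begin{cor}
Let $S, T \in \fA$ be self-adjoint, and suppose one of the following holds:
\begin{enumerate}
\item $\fA$ has real rank zero and a faithful tracial state $\tau$ such that $\tau(P) \leq \tau(Q)$ implies $P \precsim Q$ for projections $P, Q \in \fA$, and $S \prec_\tau T$.
\item $\fA$ is simple and purely infinite, and $\sigma(S) \subseteq \conv(\sigma(T))$.
\end{enumerate}
Then \eqref{eq:main} holds for every $N$. The constant is optimal in every infinite dimensional algebra of either kind.
\end{cor}
\begin{proof}
By \cite[Theorems 4.1 and 6.1]{S}, $S \in \cconv(\U(T))$. In case (1), $\fA$ is simple by \cite[Section 3]{S}. By Proposition \ref{prop:matrix} we may assume that $\fA$ is infinite dimensional. It then suffices to verify Theorem \ref{thm:converse}(4) with $e = 1$ and $N=1$. This is immediate in case (2). In case (1), let $x \neq 0$ and $d(x) \leq \frac12 d(y)$. Real rank zero gives projections $P \in \her(x)$ and $Q \in \her(y)$ with $(x-\ep)_+ \precsim P$ and $\tau(Q) \geq \frac12 d_\tau(y) \geq \tau(P)$. So $(x-\ep)_+ \precsim y$.
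\end{proof}

In view of Proposition \ref{prop:matrix} and \cite[Theorem 1.2]{NRS}, one might expect \eqref{eq:main} under strict comparison alone. This is false. The obstruction below is an Euler class, as in Villadsen's examples \cite{V}. A boundary condition makes it visible to unitary conjugation but not to Cuntz comparison.

\begin{thm}\label{thm:example}
Let $X$ be $\mathbb{CP}^2$ with the interior of a smoothly embedded closed $4$-ball removed, and let
\[
\fA = \{f \in C(X, \M_3(\bC)) \mid f(s) \in \bC \oplus \M_2(\bC) \text{ for all } s \in \partial X\}.
\]
Then $\fA$ has strict comparison by traces and $\delta_N(\fA) \to 0$, but $\delta_N(\fA) \geq 2/N$ for all $N \geq 2$.
\end{thm}
\begin{proof}
Identify $X/\partial X$ with $\mathbb{CP}^2$ so that $\partial X$ becomes $[1:0:0]$. Let $T \in \fA$ be the pullback of the tautological rank one projection, and let $S = E_{11}$. These projections have equal rank in every irreducible representation. So $S \in \cconv(\U(T))$ by Lemma \ref{lem:subhom} and Theorem \ref{thm:NRS}(1).

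Consider $\sum t_iT_i \in \conv_N(\U(T))$ with $t_1 \geq t_2 \geq \cdots$. Each $T_i$ equals $E_{11}$ on $\partial X$, so it defines a line bundle $L_i$ on $\mathbb{CP}^2$. The map $H^2(X,\partial X) \to H^2(X)$ is injective, so $L_i$ has the same first Chern class as the tautological bundle. Thus $L_1 \oplus L_2$ has non-zero Euler class. If $\xi$ is the first basis vector, the sections $T_1\xi$ and $T_2\xi$ therefore have a common zero. At that point $\langle (S - \sum t_iT_i)\xi, \xi\rangle \geq t_1 + t_2 \geq 2/N$.

It remains to prove strict comparison, since $\delta_N(\fA) \to 0$ then follows from \cite[Theorem 1.2]{NRS}. Let $x, y \in \M_k(\fA)_+$ with $d(x) \leq \gamma d(y)$ and $\gamma < 1$. In each irreducible representation $\pi$, either $\pi(x) = 0$ or $\rank \pi(x) < \rank \pi(y)$. Fix $\ep > 0$, let $P(s) = \chi_{[\ep,\infty)}(x(s))$, and let $Q(s)$ be the range projection of $y(s)$. Call $t \in \M_k(\fA)$ \emph{good at $s$} if $Q(s)t(s)$ is injective on the range of $P(s)$. This says that $t^*yt + (\ep-x)_+$ is invertible at $s$, which is an open condition on $(s,t)$. If $t$ is good everywhere, multiplying that invertible element on both sides by $(x-\ep)_+$ shows that $(x-\ep)_+ \precsim y$. So it suffices to find such a $t$.

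Let $K$ be the set where $P \neq 0$ and $\rank Q = \rank P + 1$. The rank of $P$ is upper semicontinuous and that of $Q$ is lower semicontinuous. Hence $K$ is closed, and on $K$ both projections have locally constant rank and are continuous. The corresponding bundles extend to a proper open subset of $\mathbb{CP}^2$ containing $K$. This is a $4$-manifold without compact components, so it has the homotopy type of a complex of dimension at most $3$. The space of injective linear maps $\bC^r \to \bC^{r+1}$ is $2$-connected. Hence there is an injective bundle map $t_0 = Qt_0P$ over $K$. At a boundary point, each of the two blocks in which $Q \neq 0$ contributes at least $1$ to $\rank Q - \rank P$. So at points of $K \cap \partial X$ both projections lie in a single block, and $t_0$ is block diagonal. Thus $t_0$ extends to an element of $\M_k(\fA)$, which is good on a compact neighbourhood of $K$.

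We claim that each $s_0 \notin K$ has a compact neighbourhood $V$ such that the elements good on $V$ are dense in $\M_k(\fA)$. This is clear if $P(s_0) = 0$. Otherwise, on a small $V$, there are continuous spectral projections $P' \geq P$ of $x$ and $Q' \leq Q$ of $y$ that agree with $P$ and $Q$ at $s_0$. It is enough to make $Q'tP'$ injective on the range of $P'$. The non-injective maps $\bC^r \to \bC^{r+j}$ form a finite union of submanifolds of real codimension at least $2(j+1)$. Over $V \cap \partial X$, each block with $P' \neq 0$ has $j \geq 1$. Since $4 > 3$, general position gives a small block diagonal perturbation that is injective there, and hence nearby. Over the rest of $V$ we may use arbitrary matrices, and $j \geq 2$. Since $6 > 4$, a further small perturbation, supported away from $\partial X$, proves the claim.

Cover $X$ by the neighbourhood of $K$ and finitely many such sets $V$. A finite intersection of open dense sets is dense, so some $t$ close to $t_0$ is good everywhere.
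\end{proof}

\begin{thebibliography}{99}

\bibitem{A} T. Ando, \emph{Majorization, doubly stochastic matrices, and comparison of eigenvalues}, Linear Algebra Appl. \textbf{118} (1989), 163--248.

\bibitem{APRT} R. Antoine, F. Perera, L. Robert, and H. Thiel, \emph{Traces on ultrapowers of C$^*$-algebras}, J. Funct. Anal. \textbf{286} (2024).

\bibitem{APTV} R. Antoine, F. Perera, H. Thiel, and E. Vilalta, \emph{Pure C$^*$-algebras}, preprint (2024).

\bibitem{ART} R. Archbold, L. Robert, and A. Tikuisis, \emph{The Dixmier property and tracial states for C$^*$-algebras}, J. Funct. Anal. \textbf{273} (2017), 2655--2718.

\bibitem{ERS} G. A. Elliott, L. Robert, and L. Santiago, \emph{The cone of lower semicontinuous traces on a C$^*$-algebra}, Amer. J. Math. \textbf{133} (2011), 969--1005.

\bibitem{HN} F. Hiai and Y. Nakamura, \emph{Closed convex hulls of unitary orbits in von Neumann algebras}, Trans. Amer. Math. Soc. \textbf{323} (1991), 1--38.

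\bibitem{HL} S. Hu and H. Lin, \emph{Convex hulls of unitary orbits of normal elements in C$^*$-algebras with tracial rank zero}, arXiv:1805.03396.

\bibitem{KR} E. Kirchberg and M. R\o rdam, \emph{Infinite non-simple C$^*$-algebras: absorbing the Cuntz algebra $\mathcal{O}_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem{L} H. Lin, \emph{Strict comparison and stable rank one}, J. Funct. Anal. (2025).

\bibitem{M} W. G. Madow, \emph{On the theory of systematic sampling, II}, Ann. Math. Statist. \textbf{20} (1949), 333--354.

\bibitem{MS} X. Mootoo and P. Skoufranis, \emph{Joint majorization in continuous matrix algebras}, arXiv:2210.13309.

\bibitem{NRS} P. W. Ng, L. Robert, and P. Skoufranis, \emph{Majorization in C$^*$-algebras}, Trans. Amer. Math. Soc. \textbf{370} (2018), 5725--5759.

\bibitem{NS} P. W. Ng and P. Skoufranis, \emph{Closed convex hulls of unitary orbits in certain simple real rank zero C$^*$-algebras}, arXiv:1603.07059.

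\bibitem{Rob} L. Robert, \emph{Remarks on $\mathcal{Z}$-stable projectionless C$^*$-algebras}, Glasg. Math. J. \textbf{58} (2016), 273--277.

\bibitem{R88} M. R\o rdam, \emph{Advances in the theory of unitary rank and regular approximation}, Ann. of Math. \textbf{128} (1988), 153--172.

\bibitem{R91} M. R\o rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra}, J. Funct. Anal. \textbf{100} (1991), 1--17.

\bibitem{R92} M. R\o rdam, \emph{On the structure of simple C$^*$-algebras tensored with a UHF-algebra, II}, J. Funct. Anal. \textbf{107} (1992), 255--269.

\bibitem{RW} M. R\o rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. \textbf{642} (2010), 129--155.

\bibitem{SV} A. Seth and E. Vilalta, \emph{Continuous functions over a pure C$^*$-algebra}, arXiv:2602.14809.

\bibitem{S} P. Skoufranis, \emph{Closed convex hulls of unitary orbits in C$^*$-algebras of real rank zero}, arXiv:1504.04825.

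\bibitem{T} H. Thiel, \emph{Ranks of operators and pureness of C$^*$-algebras}, arXiv:2610.06761.

\bibitem{TV} H. Thiel and E. Vilalta, \emph{The Global Glimm Property}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2204.13059.

\bibitem{V} J. Villadsen, \emph{Simple C$^*$-algebras with perforation}, J. Funct. Anal. \textbf{154} (1998), 110--116.

\end{thebibliography}

\end{document}
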